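# Non-symmetric 2-solitons with logarithmic distance for the cubic Schrödinger system and for the scalar equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solutions of one-dimensional Schrödinger equations which split, as $t\to+\infty$, into two solitary waves with different frequencies $c^2<1$ and $1$ and the same limiting velocity.

First, we consider the coupled cubic system with coupling constant $\omega=\frac12\rho(\rho+1)$, for which Martel and Nguyen constructed such a solution when $0<\rho<c$. Apart from a sequence of resonant values $\omega>1$, we prove that a 2-soliton with convergence rate $t^{-1}$ exists if and only if the fractional part of $\rho$ lies in $(0,c)$. The distance between the solitons is then necessarily $\frac1c\log(\Omega t)+o(1)$, with an explicit constant $\Omega$. For $\rho<c$, this conclusion needs no assumption on the rate.

Second, we construct such solutions for the scalar equation $i\partial_tu+\partial_x^2u+|u|^{p-1}u=0$, for every $\frac73\le p<5$ with $p\neq3$. For these powers, this proves a conjecture of Martel and Nguyen.

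## 1. Introduction

### 1.1. The two models

We consider, on $\mathbb R\times\mathbb R$, the system
$$
\begin{cases}i\partial_tu_1+\partial_x^2u_1+(|u_1|^2+\omega|u_2|^2)u_1=0\\ i\partial_tu_2+\partial_x^2u_2+(|u_2|^2+\omega|u_1|^2)u_2=0\end{cases}\qquad \omega>0,\tag{S}
$$
and the scalar equation
$$
i\partial_tu+\partial_x^2u+|u|^{p-1}u=0,\qquad 2<p<5.\tag{NLS}
$$
Both read $i\partial_tu+\partial_x^2u+f(u)=0$, where $f=\nabla H$ on $\mathbb C^n\simeq\mathbb R^{2n}$ is homogeneous of degree $p$, with $p=3$ for (S). They are globally well-posed in $H^1$ (see [Ca]) and conserve
$$
M(u)=\int|u|^2,\qquad E(u)=\int\tfrac12|\partial_xu|^2-H(u),\qquad J(u)=\Im\int\bar u\cdot\partial_xu .
$$
The system also conserves the mass of each component.

Let $Q$ be the even positive $H^1$ solution of $Q''-Q+Q^p=0$, and let $Q_\lambda(x)=\lambda^{\frac2{p-1}}Q(\lambda x)$. For (S), $(e_1,e_2)$ is the canonical basis of $\mathbb C^2$. For (NLS), $e_1=e_2=1$. We fix $0<c<1$ and set
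$$
c_1=c,\qquad c_2=1,\qquad M_j=\|Q_{c_j}\|_{L^2}^2,\qquad \nu=1-c^2 .
$$
We are interested in solutions such that, for some real functions $\gamma_j,x_j$, as $t\to+\infty$,
$$
\Big\|u(t)-\sum_{j=1,2}e^{i\gamma_j(t)}Q_{c_j}(\cdot-x_j(t))e_j\Big\|_{H^1}=O(t^{-1}),\qquad x_1(t)-x_2(t)\to+\infty.\tag{1.1}
$$
The opposite order of the solitons is obtained by reflection.

### 1.2. Previous results and motivation

Multi-solitons with distinct velocities were constructed in [Me, MM, CMM] for (NLS) and in [IL] for (S). When the velocities coincide, the motion is driven by the interaction. For *equal* frequencies, 2-solitons with logarithmic distance are known from [ZS, Ol] in the integrable case and from [MR, Ng] for general powers. Gustafson and Inui [GI] added a repulsive delta potential. They proved existence for a weak potential and, for a strong one, non-existence in a class with rate $t^{-1}$. Logarithmic regimes were classified for the unstable gKdV equation in [Je] and for kink-antikink pairs in [JKL]. For Hartree equations, the constructions of solitons with the same velocity in [KMR, SW] also assume equal frequencies.

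The only construction with *different* frequencies that we know is Theorem 2 of Martel and Nguyen [MN]. It concerns (S) with $0<\omega<\frac12c(c+1)$. That paper raises three questions.

- What happens for $\frac12c(c+1)\le\omega<1$ ([MN, Remark 2])?
- Is there any other logarithmic regime ([MN, Remark 2])?
- Do such solutions exist for (NLS)? This is conjectured for $p\ne3$ in [MN, Section 5]. The obstacle identified there is that the energy method uses one conserved mass per soliton, while (NLS) has only one mass.

### 1.3. Main results

We write $\mathbb N=\{0,1,2,\dots\}$.

**Theorem 1.** *Let $0<c<1$ and $\omega=\frac12\rho(\rho+1)$ with $\rho>0$. If $c\ge\frac12$, assume $\rho-\frac1c\notin\mathbb N$.*

(i) *The system* (S) *has a solution satisfying* (1.1) *if and only if $k<\rho<k+c$ for some $k\in\mathbb N$.*

(ii) *Up to a space translation and constant phases, every such solution satisfies*
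$$
\lim_{t\to+\infty}\left\|u(t)-\begin{pmatrix}e^{ic^2t}Q_c\big(\cdot-\frac{\log(\Omega t)}{c(c+1)}\big)\\[2pt] e^{it}Q\big(\cdot+\frac{\log(\Omega t)}{c+1}\big)\end{pmatrix}\right\|_{H^1}=0,\tag{1.2}
$$
*where $\Omega>0$ is given in terms of Euler's function by*
$$
\Omega^2=16c^4(1+c)\,\frac{\sin\pi\rho}{\pi}\,\frac{\Gamma(1-c)}{\Gamma(1+c)}\,\Gamma(1+c+\rho)\,\Gamma(c-\rho).\tag{1.3}
$$

(iii) *If $\rho<c$, every solution satisfying* (1.1) *with $o(1)$ in place of $O(t^{-1})$ satisfies* (1.1)*, and thus* (ii)*.*

**Remark 1.** The interval $k=0$ is the range of [MN], and the intervals $k\geq1$ are new. No value $0<\omega\le1$ is excluded by the assumption on $\rho-\frac1c$. Hence, for $\frac12c(c+1)\le\omega\le1$, there is no solution of the form (1.1). This non-existence statement is proved only for the rate $t^{-1}$, which is that of the solutions constructed here and in [MN].

For the scalar equation, let
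$$
L_+=-\partial_y^2+1-pQ^{p-1},\qquad L_-=-\partial_y^2+1-Q^{p-1}.
$$
Let $\Sigma$ be the set of real $\mu\neq0$ such that $L_+X=\mu Y$, $L_-Y=\mu X$ has a nonzero solution in $H^2\times H^2$. This set is symmetric and at most countable (see §1.4).

**Theorem 2.** *Let $\frac73\le p<5$, $p\ne3$. There is a non-empty open interval $I_p\subset(0,1)$ such that, for all but countably many $c\in I_p$,* (NLS) *has a solution satisfying* (1.1) *and, for some $\Omega>0$,*
$$
\lim_{t\to+\infty}\Big\|u(t)-e^{ic^2t}Q_c\Big(\cdot-\frac{M_2\log(\Omega t)}{c(M_1+M_2)}\Big)-e^{it}Q\Big(\cdot+\frac{M_1\log(\Omega t)}{c(M_1+M_2)}\Big)\Big\|_{H^1}=0 .
$$
*More precisely, with $\ell=\frac{p-1}2$ and $\tilde c=\sqrt{2-c^2}$, such a solution exists whenever $2<p<5$, $p\neq3$ and*
$$
c\in(0,\tfrac12)\cup[\tfrac34,1),\qquad p>2+2c,\tag{1.4}
$$
$$
\big[c(c+\ell)-(\ell-1)^2\big]\big[\tilde c(\tilde c+\ell)-(\ell-1)^2\big]>\ell^2(\ell-1)^2,\tag{1.5}
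$$
$$
\nu\notin\Sigma\cup\tfrac12\Sigma\cup c^2\Sigma\cup(\Sigma+\Sigma).\tag{1.6}
$$

**Remark 2.** The first statement follows from the second. Indeed, (1.6) removes countably many $c$, and (1.4)–(1.5) hold for $c$ slightly below the following value $c_0$.

- For $\frac73\le p<3$, take $c_0=\ell-\frac12$. At $c_0$, the two brackets are at least $\frac1{36}$ and $2$, and the right side is at most $\frac4{81}$.
- For $3<p<4$, take $c_0=\frac12$. The brackets are at least $\frac12$ and $\frac52$, and the right side is at most $\frac9{16}$.
- For $4\le p<5$, take $c_0=1$. There, (1.5) reads $3-\ell>\ell-1$.

**Remark 3.** The general scheme (backward estimates, a shooting argument, compactness) comes from [Me, MM, CMM, MR, Ng]. The first corrector $\varphi$ below is that of [MN] in the case of (S). The main new step is to replace the masses of the individual solitons by a single almost conserved quadratic functional. It is built from the classical Bogoliubov number of excitations of each soliton (Lemma 1). The remaining critical terms are removed by time averaging (Lemma 6).

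### 1.4. Notation and preliminaries

We set $\langle v,w\rangle=\Re\int v\cdot\bar w$. The letter $\delta$ denotes small positive constants depending only on $p$ and $c$. We have $Q=\kappa e^{-|y|}+O(e^{-p|y|})$ for some $\kappa>0$, and we put $\kappa_c=c^{\frac2{p-1}}\kappa$. With $\Lambda Q=\frac2{p-1}Q+yQ'$,
$$
L_-Q=L_+Q'=0,\qquad L_+\Lambda Q=-2Q,\qquad L_-(yQ)=-2Q'.\tag{1.7}
$$
Since $p<5$, we have $\langle Q,\Lambda Q\rangle>0$. Moreover, $L_+$ is $H^1$-coercive on $\{Q,yQ\}^\perp$ and $L_-$ is $H^1$-coercive on $\{\Lambda Q\}^\perp$ (see [We]).

Let $\Theta=\operatorname{sech}^2(\ell y)$ and $\mathsf S=Q\partial_yQ^{-1}=\partial_y+\tanh(\ell y)$. We use the identity of Chang, Gustafson, Nakanishi and Tsai [CGNT], in the form used in [Ma]:
$$
\mathsf S^2L_+L_-=\tilde L_+\tilde L_-\mathsf S^2,\tag{1.8}
$$
where
$$
\tilde L_+=-\partial_y^2+1-(1-\ell)\Theta,\qquad \tilde L_-=-\partial_y^2+1-(1-\ell)(1-2\ell)\Theta .
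$$
It follows from $L_-=\mathsf S^*\mathsf S$, $\tilde L_+=\mathsf S\mathsf S^*$ and $\mathsf SL_+\mathsf S^*=\mathsf S^*\tilde L_-\mathsf S$, which are checked by expansion.

For $p=3$, it shows that $\Sigma=\emptyset$. Indeed, $\tilde L_\pm$ then have constant coefficients, so an eigenfunction satisfies $\mathsf S^2Y=0$. Thus $Y\in\operatorname{span}(Q,yQ)$ and $\mu^2Y=L_+L_-Y=0$.

For (S), the eigenvalues of $-\partial_y^2-\omega Q^2$ are the numbers $-(\rho-k)^2$ with $k\in\mathbb N$, $k<\rho$ (see [Ti]). Hence $\mathcal L_c=-\partial_y^2+c^2-\omega Q^2$ is invertible if and only if $\rho-c\notin\mathbb N$. Likewise, $-\partial_y^2+1-\omega Q_c^2$ is invertible if and only if $\rho-\frac1c\notin\mathbb N$.

For $j=1,2$, define the real-linear operators and the spaces
$$
V_j=f'(Qe_j),\qquad L_j=-\partial_y^2+1-V_j,\qquad\mathcal A_j=-iL_j,
$$
$$
\mathcal Z_j=\operatorname{span}_{\mathbb R}\{iQ,Q',iyQ,\Lambda Q\}e_j,\qquad X_j=\{w\in L^2:\ \langle w,iZ\rangle=0\text{ for all } Z\in\mathcal Z_j\}.
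$$
The form $\langle\cdot,i\cdot\rangle$ is non-degenerate on $\mathcal Z_j$. By (1.7), $\mathcal A_j$ preserves the decomposition $L^2=X_j\oplus\mathcal Z_j$. For (S), we call *transverse* the component orthogonal to $e_j$. On it, $V_j$ is the multiplication by $\omega Q^2$.

The flow $e^{s\mathcal A_j}$ is a group of isometries of $X_j\cap H^1$ for the equivalent norm given by $\langle L_jw,w\rangle$, to which we add, for (S), a large multiple of the transverse mass. After complexification, the eigenvalues of its generator on the $e_j$-component are the numbers $i\mu$, $\mu\in\Sigma$. In particular, $\Sigma$ is at most countable.

**Lemma 1.** *There is a compact real-linear map $\mathcal T_j:X_j\to L^2$, symmetric on $X_j$, with the following properties. Set $\mathcal N_j=1+\mathcal T_j$.*

(i) *For $w\in X_j\setminus\{0\}$ and $Z\in\mathcal Z_j$, we have $\langle\mathcal N_jw,w\rangle>0$ and $\langle\mathcal N_jw,Z\rangle=0$.*

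(ii) *For $w\in X_j\cap H^1$, we have $\langle\mathcal T_jw,\mathcal A_jw\rangle=-\langle w,iV_jw\rangle$.*

(iii) *We have $|\mathcal T_jw|+|\partial_y\mathcal T_jw|\le\varrho(|y|)e^{-|y|}\|w\|_{L^2}$, where $\varrho$ is bounded and tends to $0$ at infinity.*

*For* (S)*, $\mathcal T_j$ involves only the $e_j$-component.*

*Proof.* We set $\mathcal T_j=0$ on the transverse component, where (i) and (ii) are trivial. It remains to treat the scalar case, and we drop the index.

Let $\mathcal A_0=-i(1-\partial_y^2)$, so that $\mathcal A=\mathcal A_0+iV$. For $\mu\in\mathbb R$, the operator $\mu-\mathcal A$ is Fredholm of index $0$ from $X\cap H^2$ to $X$. If $(\mu-\mathcal A)g=w$, then
$$
\langle ig,w\rangle=\langle Lg,g\rangle .\tag{1.9}
$$
By coercivity, $\mu-\mathcal A$ is injective, hence invertible. Using a Neumann series for large $|\mu|$, the function $g_\mu[w]=(\mu-\mathcal A)^{-1}w$ satisfies $\|g_\mu[w]\|_{L^2}\lesssim(1+|\mu|)^{-1}\|w\|_{L^2}$. Define
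$$
\mathcal Nw=\frac i\pi\lim_{R\to\infty}\int_{-R}^Rg_\mu[w]\,d\mu .
$$
The same formula with $\mathcal A_0$ in place of $\mathcal A$ gives $w$. By the resolvent identity, $\mathcal N=1+\mathcal T$ with
$$
\mathcal Tw=\frac i\pi\int_{\mathbb R}(1-i\mu-\partial_y^2)^{-1}Vg_\mu[w]\,d\mu .
$$

The kernel of $(1-i\mu-\partial_y^2)^{-1}$ is $e^{-k|y|}/(2k)$, where $k=\sqrt{1-i\mu}$. Let $k_\mu=\min(\Re k,p/2)$. Then $k_\mu<p-1$, and $k_\mu>1$ for $\mu\ne0$. Since $|V|\lesssim e^{-(p-1)|y|}$, the Cauchy–Schwarz inequality bounds the integrand and its $y$-derivative by
$$
C(1+|\mu|)^{-5/4}e^{-k_\mu|y|}\|w\|_{L^2}.
$$
Dominated convergence gives (iii), and compactness follows.

A direct computation gives $\langle ig_\mu[w],w'\rangle=\langle ig_{-\mu}[w'],w\rangle$ for $w,w'\in X$, whence the symmetry. Since $g_\mu[w]\in X$, we have $\langle\mathcal Nw,Z\rangle=0$. By (1.9),
$$
\langle\mathcal Nw,w\rangle=\frac1\pi\int_{\mathbb R}\langle Lg_\mu[w],g_\mu[w]\rangle\,d\mu .
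$$
This quantity is positive for $w\neq0$ and is conserved by $e^{s\mathcal A}$. Therefore $\langle\mathcal Nw,\mathcal Aw\rangle=0$ on $X\cap H^2$, and (ii) follows by density. ∎

## 2. Approximate solution

From now until the end of §4.3, we assume:

- for (S), the hypotheses of Theorem 1 and $\rho-c\notin\mathbb N$;
- for (NLS), conditions (1.4) and (1.6).

We distinguish three cases:

- **(A)** $c<\frac12$, for either model;
- **(B)** the system with $c\ge\frac12$;
- **(C)** the scalar equation with $c\ge\frac34$.

In all cases $p>1+2c$ and $p>2+c$. In cases (A) and (C), $p>2+2c$.

### 2.1. Definition of the approximate solution

Given parameters $\mathbf q=(\sigma_j,\gamma_j,\beta_j,\lambda_j)_{j=1,2}$, set
$$
\sigma=\sigma_1-\sigma_2,\quad\theta=\gamma_1-\gamma_2,\quad y=x-\sigma_2,\quad z=x-\sigma_1,\quad\Gamma_j=\gamma_j+\beta_j(x-\sigma_j),
$$
$$
P_j=Q_{\lambda_j}(x-\sigma_j)e^{i\Gamma_j}e_j,\qquad\mathcal G_jw=\lambda_j^{1/2}e^{i\Gamma_j}w(\lambda_j(x-\sigma_j)).
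$$
The map $\mathcal G_j$ is unitary on $L^2$. We write $P=P_1$, $R=P_2$, $j'=3-j$ and $\partial_1P=Q'_{\lambda_1}(z)e^{i\Gamma_1}e_1$. The derivative along the free motion of the solitons is
$$
D_t=\sum_j2\beta_j\partial_{\sigma_j}+(\lambda_j^2+\beta_j^2)\partial_{\gamma_j}.
$$
We fix $K\geq1$ and assume, for a small $\eta>0$,
$$
|\beta_j|+|\lambda_j-c_j|+e^{-c\sigma}\le K\eta,\qquad\sigma\le K|\log\eta| .\tag{2.1}
$$
All estimates are uniform under (2.1), and $o(\cdot)$ refers to $\eta\to0$. For $|y|\le\eta^{-1}$, we have $|P|\simeq e^{-c|z|}$ and $|R|\simeq e^{-|y|}$. The complementary region contributes less than any power of $\eta$ and is ignored.

For scalar $w$, we have $V_j(we_{j'})=Q^{p-1}(\mathsf aw+\mathsf b\bar w)e_{j'}$. Here $(\mathsf a,\mathsf b)=(\omega,0)$ for (S), and $(\mathsf a,\mathsf b)=(\frac{p+1}2,\frac{p-1}2)$ for (NLS). The response of soliton $j$ to a real profile $S$ oscillating at frequency $\mu$ is the $H^2$ solution of
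$$
\begin{aligned}-\Psi''+\mu\Psi&=Q_{c_j}^{p-1}\big(\mathsf a(\Psi+S)+\mathsf b\tilde\Psi\big),\\-\tilde\Psi''+(2c_j^2-\mu)\tilde\Psi&=Q_{c_j}^{p-1}\big(\mathsf b(\Psi+S)+\mathsf a\tilde\Psi\big).\end{aligned}\tag{2.2}
$$
For (S), we drop the second line and set $\tilde\Psi=0$. We use three such solutions:

- $(A,\tilde A)$, for $j=2$, $\mu=c^2$, $S=e^{cy}$;
- $(B,\tilde B)$, in cases (B) and (C), for $j=1$, $\mu=1$, $S=Q(\cdot+\sigma)$;
- $(D,\tilde D)$, in case (C), for $j=2$, $\mu=2c^2-1$, $S=\tilde B(\cdot-\sigma)$.

Each time, the constants on the left of (2.2) are positive. The homogeneous problem has no nonzero $H^2$ solution: for (S) this was seen in §1.4, and for (NLS) it follows from $\nu,\nu/c^2,2\nu\notin\Sigma$. By the Fredholm alternative, the solution exists and is unique.

Convolution with the kernels $e^{-k|\cdot|}/(2k)$ gives the following bounds, which also hold for derivatives in space and in $\sigma$. First, since $p-1-c>c$, there is $r\in\mathbb R$ such that
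$$
|A|\lesssim e^{-c|y|},\qquad|\tilde A|\lesssim e^{-(c+\delta)|y|},\qquad A=re^{-cy}+O(e^{-(c+\delta)y})\quad(y\ge0).\tag{2.3}
$$
In case (B), let $a=\frac{1-c}2$ and $G=\frac12e^{-|\cdot|}$. The source is $O(e^{-|z|-|z+\sigma|})$, so that
$$
|B|\lesssim e^{-(1-a)\sigma-a|z|},\qquad B=\omega\,G*\big(Q_c^2Q(\cdot+\sigma)\big)+O(e^{-(1-a)\sigma-|z|}).\tag{2.4}
$$
In case (C), since $c\ge\frac34$, we can fix $a$ with $c-\frac12<a<\sqrt{2c^2-1}$. The source for $(B,\tilde B)$ is $O(e^{-\sigma-c|z|})$, because $(p-1)c>1+c$. As $c>\max(a,2c-1)$,
$$
|B|\lesssim e^{-\sigma-(2c-1+\delta)|z|},\qquad|\tilde B|\lesssim e^{-\sigma-a|z|},\qquad|D|+|\tilde D|\lesssim e^{-(1+a)\sigma-a|y|}.\tag{2.5}
$$

Define
$$
\begin{aligned}\varphi&=\kappa_ce^{-\lambda_1\sigma}\big(A(y)e^{i\Gamma_1}+\tilde A(y)e^{i(2\Gamma_2-\Gamma_1)}\big)e_1,\\ \psi&=\big(B(z)e^{i\Gamma_2}+\tilde B(z)e^{i(2\Gamma_1-\Gamma_2)}\big)e_2,\\ \chi&=D(y)e^{i(2\Gamma_1-\Gamma_2)}+\tilde D(y)e^{i(3\Gamma_2-2\Gamma_1)} .\end{aligned}
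$$
The approximate solution is $U=P+R+h$, where $h=\varphi$, $\varphi+\psi$ or $\varphi+\psi+\chi$ in case (A), (B) or (C), respectively. By the above bounds,
$$
\|\varphi\|_{H^1}\lesssim\eta,\qquad\|h-\varphi\|_{H^1}\lesssim\eta^{1+\delta},\qquad\|\nabla_{\mathbf q}h\|_{H^1}\lesssim\eta|\log\eta| .\tag{2.6}
$$
Near the second soliton, $P+\varphi$ is described by the profile
$$
\xi(\theta)=\big((e^{cy}+A)e^{i\theta}+\tilde Ae^{-i\theta}\big)e_1 .
$$
For (NLS), the functions $X=e^{cy}+A+\tilde A$ and $Y=e^{cy}+A-\tilde A$ satisfy
$$
L_+X=\nu Y,\qquad L_-Y=\nu X,\qquad \xi(\theta)=X\cos\theta+iY\sin\theta.\tag{2.7}
$$

### 2.2. The error terms

Let
$$
\mathcal E=iD_tU+\partial_x^2U+f(U),\qquad\mathcal V=f'(U)-f'(P)-f'(R).
$$
We call *test profile* a function of one of the following forms, where the $g_k$ are fixed functions in $L^2(\mathbb R,\mathbb C)$:

- at soliton 1, $g_0e_1$;
- at soliton 2, $\sum_{|k|\le2}e^{ik\theta}g_k$ for (NLS), and $e^{i\theta}g_1e_1+g_0e_2$ for (S).

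**Lemma 2.** *We have $\|\mathcal E\|_{H^1}\lesssim\eta^2$ and*
$$
\mathcal E=\kappa_cre^{-2c\sigma}f'(P)\big(e^{-cz}e^{i\Gamma_1}e_1\big)+e^{-c\sigma}\sum_la_l\,\mathcal G_2g^{(l)}(\theta)+o_{L^2}(\eta^2),\tag{2.8}
$$
*where $a_l$ ranges over $e^{-c\sigma},\beta_1,\beta_2,\lambda_1-c,\lambda_2-1$ and the $g^{(l)}$ are test profiles at soliton 2. Moreover,*
$$
|\mathcal V|\lesssim\eta e^{-\delta|y|}+\eta^{1+\delta},\qquad\mathcal G_2^{-1}\mathcal V\mathcal G_2=\kappa_ce^{-c\sigma}f''(Qe_2)(\xi(\theta),\cdot)+o_{L^2\to L^2}(\eta).\tag{2.9}
$$

*Proof.* We call *negligible* a term which is $O_{H^1}(\eta^{2+\delta})$. The pointwise bounds below also hold for $x$-derivatives, and all terms decay exponentially away from $[\sigma_2,\sigma_1]$. Hence a uniform bound $\eta^{2+\delta}$ suffices, after decreasing $\delta$.

**Step 1. Linear terms.** Let $\mathcal H_j=iD_t+\partial_x^2+f'(P_j)$. In $\mathcal H_2\varphi+f'(R)P$, replace $P$ by its tail $\kappa\lambda_1^{2/(p-1)}e^{\lambda_1z}e^{i\Gamma_1}e_1$. The error is $O(e^{-(p-1)|y|+(2+\delta)cz})$, which is negligible.

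Now use $D_t\sigma=2(\beta_1-\beta_2)$ and $D_t\Gamma_j=\lambda_j^2-\beta_j^2$. The result is $e^{-\lambda_1\sigma}$ times a combination of $e^{i\Gamma_1}e_1$ and $e^{i(2\Gamma_2-\Gamma_1)}e_1$, the latter being absent for (S). The coefficients are smooth functions of $(y,\beta_j,\lambda_j)$ which decay exponentially in $y$. By (2.2), they vanish for $\beta_j=0$, $\lambda_j=c_j$. Expand them to first order, and use $(\lambda_1-c)\sigma=o(1)$ and $\Gamma_1-\Gamma_2=\theta+O(\eta(|y|+\sigma))$. This gives terms of the second type in (2.8).

By the same computation, the following are negligible, since they gain a factor $\eta|\log\eta|$ over the size $\eta^{1+\delta}$:

- $\mathcal H_1\psi+f'(P)R$, in cases (B) and (C);
- $\mathcal H_2\chi+f'(R)\big(\tilde B(z)e^{i(2\Gamma_1-\Gamma_2)}\big)$, in case (C).

In case (C), (2.5) shows that $|R|^{p-1}B(z)$ and $f'(P)\chi$ are also negligible. They are bounded by $e^{-(2c+\delta)\sigma}$ and $e^{-(1+2a)\sigma}$.

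Finally, $|f'(P)\varphi|\lesssim e^{-2c\sigma}e^{-(p-2)c|z|}$. By (2.3) and dominated convergence, $f'(P)\varphi$ equals the first term of (2.8) up to $o_{L^2}(\eta^2)$.

**Step 2. Nonlinear terms in cases (A) and (C).** By Step 1, it remains to study
$$
\mathcal F=f(U)-f(P)-f(R)-f'(R)(P+h)-\mathbf 1_{\rm(C)}\,f'(P)(R+\psi).
$$
We claim that $\mathcal F-\frac12f''(R)(P+\varphi,P+\varphi)-f'(P)\varphi$ is negligible.

Let $y_*=\frac{c\sigma}{1+c}$. At this point, $|P|\simeq|R|\lesssim\eta^{1/(1+c)}$. Since $p>2(1+c)$, for $0\le k\le p$,
$$
|P|^k|R|^{p-k}\lesssim\begin{cases}\eta^k+\eta^{2+\delta}&\text{for }y\le y_*,\\ \eta^{(p-k)/c}+\eta^{2+\delta}&\text{for }y\ge y_*.\end{cases}\tag{2.10}
$$
Let $v\in\{P,R\}$ and $|w|+|\partial_xw|\le\bar w$. Up to a constant, the Taylor remainders of $f(v+w)$ after the linear and the quadratic term, and their $x$-derivatives, are bounded respectively by
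$$
|v|^{p-2}\bar w^2+\bar w^p\qquad\text{and}\qquad\mathbf 1_{p>3}|v|^{p-3}\bar w^3+\bar w^p .
$$
To see this, distinguish $\bar w\le|v|/2$ from $\bar w>|v|/2$ and use homogeneity.

For $y\le y_*$, expand $f(U)$ at $R$ to second order, with $\bar w\lesssim|P|+\eta$. The remainder and $f(P)$ are negligible by (2.10). So is $f'(P)R$ in case (C), where $p>3$. The terms $f'(P)\varphi$ and $f'(P)\psi$ are negligible because $|P|^{p-1}\lesssim\eta^{1+\delta}$ in this region. In the quadratic term, we may replace $h$ by $\varphi$, by (2.6) and $|P||R|^{p-2}\lesssim\eta$.

For $y\ge y_*$, we have $|h|\lesssim\eta^{1+\delta}$. Expand $f(U)$ at $P$ to first order, with $\bar w\lesssim|R|+\eta^{1+\delta}$. By (2.10), the remainder, $f(R)$, $f'(R)(P+h)$ and $f''(R)(P+\varphi,P+\varphi)$ are negligible. So is $f'(P)R$ in case (A), where $1/c>2$. This proves the claim.

The quadratic term is $O(e^{-2c\sigma}e^{-(p-2-2c)|y|})$. By dominated convergence, it equals
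$$
\tfrac12\kappa_c^2e^{-2c\sigma}\mathcal G_2\big[f''(Qe_2)(\xi,\xi)\big]+o_{L^2}(\eta^2),
$$
and the bracket is a test profile.

**Step 3. Nonlinear terms in case (B).** We expand the cubic nonlinearity. Since $|P||R|\lesssim\eta$ and $|P||\varphi|\lesssim\eta^2$, the terms not treated in Step 1 are, up to negligible ones,
$$
\omega\big(|P+\varphi|^2-|P|^2\big)R+f'(R)\psi .
$$
The first is $O(e^{-2c\sigma}e^{-|y|})$. For the second, use (2.4). The remainder there is negligible after multiplication by $|R|^2$, since $2-a>2c$. The main term, multiplied by $e^{2c\sigma}$, is $O(e^{|y|})$ and converges pointwise in $y$ to $\omega\kappa_c^2\,G*(e^{2cy}Q)$. Thus both terms have the form $e^{-2c\sigma}\mathcal G_2(g_0e_2)+o_{L^2}(\eta^2)$. This completes the proof of (2.8) and of the $H^1$ bound.

**Step 4. The potential.** Set $I(s,s')=ss'(s+s')^{p-3}$. By homogeneity,
$$
|f'(v+w)-f'(v)-f'(w)|+|v|\,|f''(v+w)-f''(v)|\lesssim I(|v|,|w|).\tag{2.11}
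$$
Moreover, $I(|P|,|R|)\lesssim|P||R|^{\min(1,p-2)}\lesssim\eta e^{-\delta|y|}$, because $p>2+c$. Since $f'$ is locally Lipschitz, this gives the first bound in (2.9). The second follows from the first and from a Taylor expansion at $R$ on bounded sets of $y$. ∎

### 2.3. The sign of the interaction

Define
$$
\alpha=8c^3\kappa_c^2\Big(\frac1{M_1}+\frac1{M_2}\Big)r,\qquad\text{and }\ \Omega=\sqrt\alpha\ \text{ if }\alpha>0 .
$$

**Lemma 3.** (i) *For* (S)*, $\alpha$ equals the right side of* (1.3)*. It is positive if and only if $k<\rho<k+c$ for some $k\in\mathbb N$.*

(ii) *For* (NLS)*, if $p\ne3$ and* (1.5) *holds, then $\alpha>0$.*

*Proof.* (i) The function $e^{cy}+A$ solves $\mathcal L_cv=0$ and decays at $-\infty$. It is therefore a multiple of $e^{cy}\,{}_2F_1\big(-\rho,1+\rho;1+c;\frac{1+\tanh y}2\big)$. By Gauss's connection formula, as $y\to+\infty$ the latter equals
$$
\frac{\Gamma(1+c)\Gamma(c)}{\Gamma(1+c+\rho)\Gamma(c-\rho)}e^{cy}+\frac{\Gamma(1+c)\Gamma(-c)}{\Gamma(-\rho)\Gamma(1+\rho)}e^{-cy}+O(e^{(c-2)y}).
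$$
The number $r$ is the ratio of these coefficients:
$$
r=\frac{\sin\pi\rho}\pi\frac{\Gamma(1-c)}{\Gamma(1+c)}\Gamma(1+c+\rho)\Gamma(c-\rho).
$$
Since $\kappa_c^2=8c^2$ and $M_j=4c_j$, we get $\alpha=16c^4(1+c)r$.

For $k<\rho<k+1$, the sign of $\sin\pi\rho$ is $(-1)^k$. The sign of $\Gamma(c-\rho)$ is $(-1)^k$ if $\rho<k+c$, and $(-1)^{k+1}$ if $\rho>k+c$. For integer $\rho$, we have $r=0$.

(ii) With $X,Y$ as in (2.7), let $\tilde Y=\mathsf S^2Y$ and $\tilde X=\nu^{-1}\tilde L_-\tilde Y$. By (1.8), $\tilde L_+\tilde X=\nu\tilde Y$. Hence $\mathbf v=\frac1{2(1+c)^2}(\tilde X+\tilde Y,\tilde X-\tilde Y)$ solves $\mathcal M\mathbf v=0$, where
$$
\mathcal M=\begin{pmatrix}-\partial_y^2+c^2&0\\0&-\partial_y^2+\tilde c^2\end{pmatrix}-\Theta\mathbf V,\qquad\mathbf V=(1-\ell)\begin{pmatrix}1-\ell&\ell\\ \ell&1-\ell\end{pmatrix}.
$$
By (2.3), $\mathbf v=\mathbf e+\mathbf w$ with $\mathbf e=(e^{cy},0)$ and $\mathbf w\in H^2$. As $y\to+\infty$,
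$$
\mathbf w=(\tilde re^{-cy},0)+o(e^{-cy}),\qquad\tilde r=\Big(\frac{1-c}{1+c}\Big)^2r .
$$
We have $\mathcal M\mathbf w=\Theta\mathbf V\mathbf e$ and $w_1=\frac1{2c}e^{-c|\cdot|}*(\Theta\mathbf V\mathbf v)_1$. Therefore
$$
2c\tilde r=\langle\Theta\mathbf V\mathbf v,\mathbf e\rangle=(1-\ell)^2\int\Theta e^{2cy}+\langle\mathcal M\mathbf w,\mathbf w\rangle .
$$
For $k>0$, we have $-\partial_y^2+k^2\ge k(k+\ell)\Theta$, since $\operatorname{sech}^{k/\ell}(\ell y)$ is a positive solution of the corresponding equation. The second bracket in (1.5) exceeds $\ell(3-\ell)>0$. So (1.5) says that the matrix $\operatorname{diag}\big(c(c+\ell),\tilde c(\tilde c+\ell)\big)-\mathbf V$ is positive definite. Thus $\mathcal M\ge0$, and $\tilde r>0$ because $\ell\neq1$. ∎

### 2.4. Formal discussion

The first term in (2.8) is the tail of the small soliton, reflected by the large one with coefficient $r$. Together with conservation of momentum, it suggests the law $c\ddot\sigma=-\alpha e^{-2c\sigma}$. For $\alpha>0$, this equation has the solution $c\sigma=\log(\Omega t)$. In the next section, the law is justified after averaging in time.

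### 2.5. Decomposition around the approximate solution

The derivatives of $P_j$ with respect to its four parameters span $\mathcal G_j\mathcal Z_j$. By the implicit function theorem, any $u$ close enough in $H^1$ to $U(\mathbf q_0)$, with $\mathbf q_0$ as in (2.1), has a locally unique decomposition
$$
u=U(\mathbf q)+\varepsilon,\qquad\varepsilon_j:=\mathcal G_j^{-1}\varepsilon\in X_j\quad(j=1,2).\tag{2.12}
$$
It satisfies $|\mathbf q-\mathbf q_0|+\|\varepsilon\|_{H^1}\lesssim\|u-U(\mathbf q_0)\|_{H^1}$.

If $u$ is a solution, then $\mathbf q$ is $C^1$ in time. Set
$$
\vec m=\dot{\mathbf q}-D_t\mathbf q,\qquad\mathcal R=f(U+\varepsilon)-f(U)-f'(U)\varepsilon,\qquad F=\mathcal V\varepsilon+\mathcal R+\mathcal E .
$$
Then
$$
\partial_t\varepsilon=i\big(\partial_x^2+f'(P)+f'(R)\big)\varepsilon+iF-\vec m\cdot\nabla_{\mathbf q}U,\tag{2.13}
$$
$$
\partial_t\varepsilon_j=\lambda_j^2\mathcal A_j\varepsilon_j+\mathcal G_j^{-1}\big(if'(P_{j'})\varepsilon+iF-\vec m\cdot\nabla_{\mathbf q}U\big)+\mathcal S_j\varepsilon_j.\tag{2.14}
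$$
Here $\mathcal S_j$ is a combination of the operators $1,i,iy,\partial_y,y\partial_y$ with coefficients $O(|\vec m|)$.

The function $I(s,s')$ is increasing and locally Lipschitz in $s'$. Hence (2.11) gives
$$
|\mathcal R|\lesssim|\varepsilon|^2,\qquad|P_j|\,\big|\mathcal R-\tfrac12f''(P_j)(\varepsilon,\varepsilon)\big|\lesssim(\eta+|\varepsilon|)|\varepsilon|^2 .\tag{2.15}
$$

## 3. Dynamics near the approximate solution

In this section, $u$ is a solution decomposed as in (2.12), which satisfies (2.1) and
$$
\|\varepsilon\|_{H^1}\le K'\eta .\tag{3.1}
$$
The constants may depend on $K$ and $K'$ unless stated otherwise.

### 3.1. Conservation laws and modulation equations

**Lemma 4.** *For $\mathcal C\in\{M,E,J\}$, we have $\mathcal C(u)=\mathcal C(P)+\mathcal C(R)+O(\eta^{1+\delta})$. If moreover $M(u)-M_1-M_2$, $E(u)-E(Q_ce_1)-E(Qe_2)$ and $J(u)$ are $O(\eta^{1+\delta})$, then*
$$
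|\lambda_1-c|+|\lambda_2-1|+|M_1\beta_1+M_2\beta_2|\lesssim\eta^{1+\delta}.\tag{3.2}
$$

*Proof.* We have $\int|P|^p|R|+|P|^2|R|^{p-1}\lesssim\eta^{1+\delta}$ and $\|f(P+R)-f(P)-f(R)\|_{L^2}\lesssim\eta$. Expanding $\mathcal C$, we get
$$
\mathcal C(u)=\mathcal C(P)+\mathcal C(R)+\langle\mathcal C'(R),P+h+\varepsilon\rangle+\langle\mathcal C'(P),h+\varepsilon\rangle+O(\eta^{1+\delta}).
$$
Each $\mathcal C'(P_j)$ is a bounded combination of $\mathcal G_j(Qe_j)$ and $\mathcal G_j(iQ'e_j)$, so it is orthogonal to $\varepsilon$. Also, $\langle\mathcal C'(P),h\rangle=O(\eta^{1+\delta})$.

Up to $O(\eta^{1+\delta})$, the term $\langle\mathcal C'(R),P+h\rangle$ is a combination of $e^{-c\sigma}\langle Qe_2,\xi\rangle$ and $e^{-c\sigma}\langle iQ'e_2,\xi\rangle$. Both vanish. This is obvious for (S). For (NLS), (2.7) gives $\nu\int QX=\int QL_-Y=0$ and $\nu\int Q'Y=\int Q'L_+X=0$.

Next, $J(P_j)=\beta_jM(Q_{\lambda_j})$ and $E(P_j)=E(Q_{\lambda_j}e_j)+O(\eta^2)$. Moreover,
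$$
\partial_\lambda E(Q_\lambda e_j)=-\tfrac12\lambda^2\partial_\lambda M(Q_\lambda)\ne0 .
$$
Since $c\ne1$, the map sending $(\lambda_1,\lambda_2)$ to the total mass and energy has a nonzero Jacobian at $(c,1)$. This proves (3.2). ∎

**Lemma 5.** *Let $b=2c(1+M_1/M_2)\beta_1$. Then*
$$
|\vec m|\lesssim\eta^2|\log\eta|,\tag{3.3}
$$
*and, for a test profile $g$ at soliton 2 and a constant $C_0$,*
$$
\dot b=-\alpha e^{-2c\sigma}+e^{-c\sigma}\langle g(\theta),\varepsilon_2\rangle+C_0\langle f''(Qe_1)(\varepsilon_1,\varepsilon_1),Q'e_1\rangle+o(\eta^2).\tag{3.4}
$$

*Proof.* Let $Z\in\mathcal Z_j$. Pair (2.14) with $iZ$, and use that $\mathcal A_j$ preserves $X_j$:
$$
\langle\vec m\cdot\nabla_{\mathbf q}U,i\mathcal G_jZ\rangle=\langle f'(P_{j'})\varepsilon+F,\mathcal G_jZ\rangle+O(\eta|\vec m|).
$$
The matrix on the left is, up to $O(\eta|\log\eta|^2)$, block diagonal and uniformly invertible. We have $\|F\|_{L^2}\lesssim\eta^2$ and $\|f'(P_{j'})\mathcal G_jZ\|_{L^2}\lesssim\eta|\log\eta|$. This gives (3.3).

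Now take $\mathcal G_1Z=\partial_1P$. Among the derivatives of $P$, only $\partial_{\beta_1}P=izP$ contributes on the left. By (2.9) and (2.15),
$$
-\tfrac12M_1\dot\beta_1=\langle\mathcal E,\partial_1P\rangle+\langle\varepsilon,f'(R)\partial_1P\rangle+\tfrac12\langle f''(P)(\varepsilon,\varepsilon),\partial_1P\rangle+o(\eta^2).
$$
From $Q_c=\frac1{2c}e^{-c|\cdot|}*Q_c^p$, we get $\int Q_c^pe^{-cz}=2c\kappa_c$. Hence (2.8) yields
$$
\langle\mathcal E,\partial_1P\rangle=\kappa_cre^{-2c\sigma}\int(Q_c^p)'e^{-cz}+o(\eta^2)=2c^2\kappa_c^2re^{-2c\sigma}+o(\eta^2).
$$
Finally,
$$
f'(R)\partial_1P=c\kappa_ce^{-c\sigma}\mathcal G_2\big[V_2(e^{i\theta}e^{cy}e_1)\big]+o_{L^2}(\eta),
$$
and the bracket is a test profile. This proves (3.4). ∎

### 3.2. Time averages

The two middle terms in (3.4) have the same size as the force. We show that their averages are small.

**Lemma 6.** *Let $\Phi$ be one of the following quantities:*

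(a) *$\eta\langle g(\theta),\varepsilon_j\rangle$ or $\eta\langle g(\theta),\mathcal T_j\varepsilon_j\rangle$, where $g$ is a test profile at soliton $j$;*

(b) $\langle if''(Qe_2)(\xi(\theta),\varepsilon_2),\mathcal N_2\varepsilon_2\rangle$;

(c) $\langle f''(Qe_1)(\varepsilon_1,\varepsilon_1),Q'e_1\rangle$.

*For every $\delta_0>0$, there are $\tau,\eta_0>0$ with the following property. If* (2.1) *and* (3.1) *hold on $[t,t+\tau]$ with a constant $\eta\le\eta_0$, then*
$$
\Big|\int_t^{t+\tau}\Phi\Big|\le\delta_0\tau\eta^2 .
$$

*Proof.* **Step 1. The linear flow.** Replace $\eta$ by $1$, $\theta$ by $\theta_0-\nu s$, and $\varepsilon_j$ by $w(s)=e^{c_j^2s\mathcal A_j}w_0$. We show that $\tau^{-1}\int_0^\tau\Phi\,ds\to0$ as $\tau\to\infty$, uniformly in $\theta_0$ and for $w_0$ in bounded sets of $X_j\cap H^1$.

In case (c), this is immediate, since $\frac d{ds}\langle iw,\partial_yw\rangle=c^2\Phi$.

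In cases (a) and (b), we complexify and use von Neumann's mean ergodic theorem [RS]: the time averages of a unitary group converge strongly to the projection on its fixed vectors.

In case (a), $\Phi$ is a sum of terms $e^{-ik\nu s}l(w(s))$, where $l$ is a bounded linear form. The average of such a term tends to $0$ in the dual norm as soon as $l$ vanishes on $\ker(c_j^2\mathcal A_j-ik\nu)$.

- For (NLS), these kernels are trivial. Indeed, $k=0$ when $j=1$, and $0,\pm\nu,\pm2\nu\notin\Sigma$.
- For (S), the $e_j$-component carries no eigenvector. The transverse component occurs only for $j=2$, through $e^{-i\theta}w\cdot e_1$. This function evolves by $e^{-is\mathcal L_c}$, and $\ker\mathcal L_c=\{0\}$.

In case (b), $\Phi$ is a sum of terms $e^{\pm i\nu s}\mathcal B(w(s),w(s))$. The bilinear form $\mathcal B$ is compact on $H^1$, because $|f''(Qe_2)\xi|\lesssim e^{-\delta|y|}$. Apply the ergodic theorem to the tensor square of the group, first for finite rank forms and then by density. The averaged form converges in norm. The limit is zero if $\mathcal B$ vanishes on all pairs of eigenvectors whose eigenvalues add up to $\mp i\nu$.

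- For (NLS), there is no such pair, since $\nu\notin\Sigma+\Sigma$.
- For (S), all eigenvectors are transverse, that is, directed along $e_1$. For such $w$ and $w'$, the vector $f''(Qe_2)(\xi,w)$ is directed along $e_2$, while $\mathcal N_2w'=w'$. So $\mathcal B(w,w')=0$.

**Step 2. Passage to the limit.** Fix $\tau$ so that the averages in Step 1 are at most $\delta_0/2$ for $\|w_0\|_{H^1}\le CK'$. Suppose that the conclusion fails along a sequence of solutions with $\eta\to0$. The functions $s\mapsto\eta^{-1}\varepsilon_j(t+s)$ are bounded in $L^\infty([0,\tau],H^1)$. By (2.14) and (3.3), they solve $\partial_sw=\lambda_j^2\mathcal A_jw+o(1)$ in $H^{-1}_{\rm loc}$.

By Ascoli's theorem, a subsequence converges, weakly in $H^1$ for each $s$, to a solution of $\partial_sw=c_j^2\mathcal A_jw$ in $X_j\cap H^1$. Also $\dot\theta=-\nu+o(1)$. All the forms above are weakly continuous on $H^1$. By dominated convergence, we obtain a contradiction. ∎

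Assume now that (2.1) and (3.1) hold with $\eta=1/t$ on an interval $[t_0,t_1]$. Let $a$ be a polynomial in $te^{-c\sigma}$, $t\beta_j$ and $t(\lambda_j-c_j)$. By (3.3), $a$ varies by $o(1)$ on time intervals of fixed length.

Cut $[t,t_1]$ into intervals of length $\tau$ and a shorter one, and apply Lemma 6 with $2K$ and $2K'$. For $k=0,1$, the integral below is bounded by $(C\delta_0+o(1))t^{-1-k}$. Since $\delta_0$ is arbitrary,
$$
\int_t^{t_1}s^{-k}a\,\Phi\,ds=o(t^{-1-k})\qquad\text{as }t\to+\infty,\tag{3.5}
$$
uniformly in $t_1$ and in the solution. In particular, (3.4) gives
$$
b(t)=b(t_1)+\alpha\int_t^{t_1}e^{-2c\sigma}ds+o(t^{-1}).\tag{3.6}
$$

### 3.3. Energy estimates

Define
$$
\mathbf N=\frac12\|\varepsilon\|_{L^2}^2+\frac12\sum_j\langle\mathcal T_j\varepsilon_j,\varepsilon_j\rangle,\qquad\mathbf W=\mathbf K-\frac12\sum_jc_j^2\langle\mathcal T_j\varepsilon_j,\varepsilon_j\rangle,
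$$
where $\mathbf K=E(U+\varepsilon)-E(U)-\langle E'(U),\varepsilon\rangle$. No spatial cut-off appears in these functionals.

**Proposition 1.** *Assume* (2.1) *and* (3.1) *with $\eta=1/t$ on $[t_0,T_\infty]$, where $t_0$ is large, and $\varepsilon(T_\infty)=0$. Then, on this interval,*
$$
\|\varepsilon(t)\|_{L^2}^2\le C\int_t^{T_\infty}\|\varepsilon\|_{L^\infty}\|\varepsilon\|_{L^2}^2\,ds+o(t^{-2}),\tag{3.7}
$$
$$
\|\varepsilon(t)\|_{H^1}^2\le C\|\varepsilon(t)\|_{L^2}^2+C\int_t^{T_\infty}\Big(\frac{\|\varepsilon\|_{H^1}}{s^2}+\Big(\frac1s+\|\varepsilon\|_{L^\infty}\Big)\|\varepsilon\|_{L^2}^2\Big)ds+o(t^{-2}).\tag{3.8}
$$
*The constant $C$ does not depend on $K'$.*

*Proof.* **Step 1. Coercivity.** Clearly, $\mathbf W\ge\frac12\|\partial_x\varepsilon\|_{L^2}^2-C\|\varepsilon\|_{L^2}^2$. We claim that $\mathbf N\gtrsim\|\varepsilon\|_{L^2}^2$ for $\sigma$ large.

Otherwise, there is a sequence with $\sigma\to\infty$, $\|\varepsilon\|_{L^2}=1$ and $\limsup\mathbf N\le0$. After extraction, $\varepsilon_j\rightharpoonup w_j\in X_j$. Since the two centers separate, $\|w_1\|_{L^2}^2+\|w_2\|_{L^2}^2\le1$. By compactness of $\mathcal T_j$,
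$$
2\mathbf N\to\Big(1-\sum_j\|w_j\|_{L^2}^2\Big)+\sum_j\langle\mathcal N_jw_j,w_j\rangle .
$$
By Lemma 1(i), this limit is positive, a contradiction.

**Step 2. Variation of the terms containing $\mathcal T_j$.** Lemma 1(iii) gives
$$
\big\|\,|P_{j'}|^{p-1}\,\mathcal G_j\mathcal T_j\varepsilon_j\big\|_{L^2}=o(\eta)\|\varepsilon\|_{L^2}.\tag{3.9}
$$
For $j=2$, this holds because $\min(1,(p-1)c)>c$. For $j=1$, the function is bounded by
$$
C\eta\,\varrho(\lambda_1|y-\sigma|)\,e^{-(p-1-\lambda_1)|y|}\|\varepsilon\|_{L^2},
$$
and we use dominated convergence. This is where $\varrho\to0$ is needed.

Now use the symmetry of $\mathcal T_j$, (2.14), Lemma 1(ii), (3.3) and (3.9). Since $f'(P_j)\mathcal G_j=\lambda_j^2\mathcal G_jV_j$, we obtain
$$
\frac12\frac d{dt}\langle\mathcal T_j\varepsilon_j,\varepsilon_j\rangle=-\langle\varepsilon,if'(P_j)\varepsilon\rangle+\langle\mathcal G_j\mathcal T_j\varepsilon_j,\,iF-\vec m\cdot\nabla_{\mathbf q}U\rangle+o(\eta^3).\tag{3.10}
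$$
The computation is legitimate because $\mathcal T_j\varepsilon_j$ belongs to $H^1$ with exponential weight.

**Step 3. Variation of $\mathbf N$.** By (2.13),
$$
\frac12\frac d{dt}\|\varepsilon\|_{L^2}^2=\sum_j\langle\varepsilon,if'(P_j)\varepsilon\rangle+\langle\varepsilon,iF-\vec m\cdot\nabla_{\mathbf q}U\rangle .
$$
The terms of order $\eta^2$ cancel with those of (3.10). With $\tilde\varepsilon=\varepsilon+\sum_j\mathcal G_j\mathcal T_j\varepsilon_j$,
$$
\dot{\mathbf N}=\langle\tilde\varepsilon,iF\rangle-\langle\tilde\varepsilon,\vec m\cdot\nabla_{\mathbf q}U\rangle+o(\eta^3).
$$
For $Z\in\mathcal Z_j$, Lemma 1 gives
$$
\langle\tilde\varepsilon,\mathcal G_jZ\rangle=\langle\mathcal G_{j'}\mathcal T_{j'}\varepsilon_{j'},\mathcal G_jZ\rangle=O(\eta^2|\log\eta|^2).
$$
By (2.6) and (3.3), the term containing $\vec m$ is therefore $o(\eta^3)$.

We have $|\langle\tilde\varepsilon,i\mathcal R\rangle|\le C\|\varepsilon\|_{L^\infty}\|\varepsilon\|_{L^2}^2$. By Lemma 2, $\langle\tilde\varepsilon,i\mathcal E\rangle$ and $\langle\tilde\varepsilon,i\mathcal V\varepsilon\rangle$ are, up to $o(\eta^3)$, sums of terms $t^{-1}a\,\Phi$, with $\Phi$ of type (a) and (b), respectively. Integrating, and using (3.5) and Step 1, we get (3.7).

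**Step 4. Variation of $\mathbf W$.** Let $\mathcal Y=E'(U+\varepsilon)-E'(U)$. By conservation of $E(u)$,
$$
\dot{\mathbf K}=-\langle\partial_tU,\mathcal R\rangle+\langle\mathcal Y,\,i\mathcal E-\vec m\cdot\nabla_{\mathbf q}U\rangle .
$$
We have $\|\partial_tU-\sum_jic_j^2P_j\|_{L^\infty}\le C\eta$. The second order expansion of the pointwise identity $\Re(iv\cdot\overline{f(v)})=0$ gives
$$
\tfrac12\langle iP_j,f''(P_j)(\varepsilon,\varepsilon)\rangle=\langle\varepsilon,if'(P_j)\varepsilon\rangle .
$$
Thus, by (2.15),
$$
-\langle\partial_tU,\mathcal R\rangle=-\sum_jc_j^2\langle\varepsilon,if'(P_j)\varepsilon\rangle+O\big((\eta+\|\varepsilon\|_{L^\infty})\|\varepsilon\|_{L^2}^2\big).
$$
In $\dot{\mathbf W}$, this sum cancels with the first terms of (3.10).

For $Z\in\mathcal Z_j$, we have $L_jZ\in i\mathcal Z_j$, so $\langle\varepsilon_j,L_jZ\rangle=0$. With Lemma 1(i), this gives
$$
\langle\mathcal Y,\mathcal G_jZ\rangle=c_j^2\langle\varepsilon_j,(L_j-1)Z\rangle+O(\eta^2|\log\eta|)=c_j^2\langle\mathcal T_j\varepsilon_j,Z\rangle+O(\eta^2|\log\eta|).
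$$
Hence the terms containing $\vec m$ in $\dot{\mathbf W}$ add up to $o(\eta^3)$. Finally, Lemma 2 and (2.15) bound the remaining terms:
$$
|\dot{\mathbf W}|\le C\eta^2\|\varepsilon\|_{H^1}+C(\eta+\|\varepsilon\|_{L^\infty})\|\varepsilon\|_{L^2}^2+o(\eta^3).
$$
The constant $K'$ enters only through the term $o(\eta^3)$. Integration gives (3.8). ∎

## 4. Proof of Theorems 1 and 2

### 4.1. Asymptotics of the parameters

**Proposition 2.** *Let $u$ be a solution satisfying* (2.12)*,* (2.1) *and* (3.1) *with $\eta=1/t$, for all large $t$. Then $\alpha>0$ and $c\sigma-\log(\Omega t)\to0$. Moreover, $M_1\sigma_1+M_2\sigma_2$ and $\gamma_j-c_j^2t$ have finite limits.*

*Proof.* Letting $t\to\infty$ in Lemma 4 identifies $M(u)$, $E(u)$ and $J(u)$, so (3.2) holds. By (3.3), the derivatives of $M_1\sigma_1+M_2\sigma_2$ and $\gamma_j-c_j^2t$ are $O(t^{-1-\delta})$. Hence these quantities converge. We also get $c\dot\sigma=b+O(t^{-1-\delta})$, and (3.6) gives
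$$
c\dot\sigma=\tilde b+o(t^{-1}),\qquad\tilde b(t)=\alpha\int_t^\infty e^{-2c\sigma}ds .
$$
If $\alpha\le0$, then $\sigma=o(\log t)$, which contradicts $e^{-c\sigma}\le K/t$. So $\alpha=\Omega^2>0$. Next,
$$
\frac d{dt}\big(\tilde b^2-\Omega^2e^{-2c\sigma}\big)=2\Omega^2e^{-2c\sigma}(c\dot\sigma-\tilde b)=o(t^{-3}).\tag{4.1}
$$
Integrating from infinity and using $\tilde b\geq0$, we find $\tilde b=\Omega e^{-c\sigma}+o(t^{-1})$. Thus $\zeta=e^{c\sigma}/t$ satisfies
$$
t\dot\zeta=\Omega-(1+o(1))\,\zeta,\tag{4.2}
$$
which implies $\zeta\to\Omega$. ∎

### 4.2. Bootstrap argument

Assume $\alpha>0$. Given $T_\infty$ large and $\zeta_\infty\in[\Omega/2,2\Omega]$, let $u$ be the solution with $u(T_\infty)=U(\mathbf q)$, where
$$
\lambda_j=c_j,\quad\gamma_j=0,\quad\sum_jM_j\sigma_j=\sum_jM_j\beta_j=0,\quad e^{c\sigma}=\zeta_\infty T_\infty,\quad b=\Omega e^{-c\sigma}.
$$
We use the bootstrap bounds
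$$
\|\varepsilon\|_{L^2}\le\frac{a_0}t,\qquad\|\varepsilon\|_{H^1}\le\frac{K'}t,\qquad|\beta_j|+|\lambda_j-c_j|\le\frac2{ct},\qquad\frac\Omega2\le\zeta\le2\Omega .\tag{4.3}
$$
They imply (2.1) with $\eta=1/t$ and a constant $K$ depending only on $c$ and $\Omega$.

**Proposition 3.** *There are $a_0,K',T_0>0$ such that, for every $T_\infty>T_0$, there is a value of $\zeta_\infty$ for which* (4.3) *holds on $[T_0,T_\infty]$.*

*Proof.* Let $[T_\star,T_\infty]$ be the largest subinterval of $[T_0,T_\infty]$ ending at $T_\infty$ on which (2.12) and (4.3) hold.

If $a_0\le\min(1,1/K')$, then $\|\varepsilon\|_{L^\infty}\le(a_0K')^{1/2}/t\le1/t$. Proposition 1 gives
$$
t^2\|\varepsilon\|_{H^1}^2\le C(K'+1)+o(1),\qquad t^2\|\varepsilon\|_{L^2}^2\le C(a_0K')^{1/2}a_0^2+o(1).
$$
Choose $K'$ large, then $a_0$ small, then $T_0$ large. The first two bounds in (4.3) are then strictly improved.

Lemma 4, applied at $T_\infty$ and then at $t$, gives (3.2). Let $\tilde b(t)=b(T_\infty)+\Omega^2\int_t^{T_\infty}e^{-2c\sigma}$. By (3.6), $b$ and $c\dot\sigma$ are both equal to $\tilde b+o(t^{-1})$. The quantity differentiated in (4.1) vanishes at $T_\infty$. As before, we deduce $\tilde b=\Omega e^{-c\sigma}+o(t^{-1})$ and (4.2). In particular, $|b|\le(2+o(1))/t$. By (3.2),
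$$
|\beta_j|+|\lambda_j-c_j|\le\frac{1+o(1)}{ct},
$$
so the third bound is strictly improved.

Suppose that $T_\star>T_0$ for all $\zeta_\infty$. Then $\zeta(T_\star)\in\{\Omega/2,2\Omega\}$. By (4.2), $\dot\zeta>0$ when $\zeta=\Omega/2$, and $\dot\zeta<0$ when $\zeta=2\Omega$. So the backward exit is transverse, and $\zeta(T_\star)$ depends continuously on $\zeta_\infty$. At the two endpoints, $T_\star=T_\infty$ and $\zeta(T_\star)=\zeta_\infty$. We obtain a continuous map from $[\Omega/2,2\Omega]$ onto its two endpoints, which is impossible. ∎

### 4.3. Existence by compactness

Let $u_n$ be given by Proposition 3 with $T_\infty=n$. By (3.2) and (3.3), $\sum_jM_j\sigma_j$ is bounded on $[T_0,n]$, uniformly in $n$. After shifting the phases by multiples of $2\pi$, a subsequence of the parameters therefore converges locally uniformly on $[T_0,\infty)$.

The sequence $u_n$ is bounded in $L^\infty H^1\cap W^{1,\infty}H^{-1}$. Along a further subsequence, $u_n(t)\rightharpoonup u(t)$ in $H^1$ for all $t\geq T_0$, with local uniform convergence in $(t,x)$. The limit is a solution in $L^\infty H^1$. By uniqueness in this class, it is the $C(\mathbb R,H^1)$ solution with data $u(T_0)$.

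The conditions (2.12) and (4.3) pass to the weak limit. Hence $u$ satisfies (1.1), and Proposition 2 applies.

A space translation makes $M_1\sigma_1+M_2\sigma_2$ tend to $0$. For (S), the two phase invariances make $\gamma_j-c_j^2t$ tend to $0$. For (NLS), a time translation by $t_0$ shifts the difference of the limiting phases by $-\nu t_0$ and does not affect $c\sigma-\log(\Omega t)\to0$. Combined with the phase invariance, it gives the same normalization.

Together with Lemma 3 and Remark 2, this proves Theorem 2 and the existence part of Theorem 1.

### 4.4. End of the proof of Theorem 1

Let $u$ solve (S). The values $\rho-c\in\mathbb N$ are now allowed. In Steps 1–3, we assume (1.1).

**Step 1. Bounds on the distance.** Let $d=x_1-x_2$ and $\eta(t)=t^{-1}+e^{-cd(t)}$. As a function of $s$, the sum $\sum_je^{i\gamma_j(t)+ic_j^2s}Q_{c_j}(\cdot-x_j(t))e_j$ solves (S) up to $O_{L^2}(e^{-cd(t)})$. By Gronwall's lemma, it is within $C_\tau\eta(t)$ of $u(t+s)$ in $L^2$, for $0\le s\le\tau$. Comparing with (1.1) at time $t+s$, we get
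$$
|x_j(t+s)-x_j(t)|+\big|e^{i\gamma_j(t+s)}-e^{i\gamma_j(t)+ic_j^2s}\big|\le C_\tau\eta(t).\tag{4.4}
$$

Take $t_n\to\infty$ along which $e^{-cd}/\eta$ has a limit $k\in[0,1]$. Set
$$
w_n(s,y)=\frac1{\eta(t_n)}\Big(e^{-i\gamma_1(t_n)-ic^2s}u_1(t_n+s,y+x_2(t_n))-Q_c(y-d(t_n))\Big).
$$
These functions are bounded in $L^2$, locally uniformly in $s\geq0$. A weak limit $w$ solves
$$
i\partial_sw-\mathcal L_cw=-k\omega\kappa_cQ^2e^{cy}.
$$
By (1.1) and (4.4), $w_n(s)$ is the sum of two terms. The first has norm at most $C/(t_n\eta(t_n))$, with $C$ independent of $s$. The second is bounded and concentrated near $y=d(t_n)$, so it tends weakly to $0$. Hence $\|w(s)\|_{L^2}\le C(1-k)$ for $s\geq0$.

If $k=1$, then $w=0$, which contradicts the equation. Therefore $e^{-cd}\lesssim t^{-1}$. By (4.4), we then have $d\lesssim\log t$.

**Step 2. The case $\rho-c\notin\mathbb N$.** By Step 1 and §2.5, $u$ satisfies the assumptions of Proposition 2. Thus $\alpha>0$, which by Lemma 3 means that $k<\rho<k+c$ for some $k\in\mathbb N$. Proposition 2 also gives (1.2), up to a translation and phases.

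**Step 3. The case $\rho-c\in\mathbb N$.** Let $\phi\neq0$ be a real element of $\ker\mathcal L_c$. We have $\phi=\frac\omega{2c}e^{-c|\cdot|}*(Q^2\phi)$, and $e^{cy}\phi$ has a nonzero limit at $+\infty$. Thus $\int Q^2e^{cy}\phi\neq0$. Pairing the equation of $w$ with $\phi$, the boundedness of $w$ forces $k=0$. Hence $e^{-cd}=o(t^{-1})$.

We now use the decomposition (2.12) with $h=0$ and $\eta=1/t$. The error is $\mathcal E=\omega(|R|^2P+|P|^2R)$. For $Z\in\mathcal Z_j$,
$$
\|\mathcal E\|_{L^2}+\|f'(R)\partial_1P\|_{L^2}=o(\eta),\qquad\langle\mathcal E,\mathcal G_jZ\rangle=O(\eta^2|\log\eta|),\qquad\langle\mathcal E,\partial_1P\rangle=o(\eta^2).
$$
The first bound in (2.9) and the bounds (2.15) still hold. The proof of Lemma 5 thus gives (3.3), and (3.4) with only the term $C_0\langle\cdot,\cdot\rangle$ and the remainder on the right.

The proof of Lemma 6(c) uses no spectral assumption and requires only $\mathcal E=o(\eta)$. It yields $b=o(t^{-1})$. Conservation of momentum gives $M_1\beta_1+M_2\beta_2=O(t^{-2})$. So $\dot\sigma=o(t^{-1})$, which contradicts $e^{-c\sigma}\lesssim t^{-1}$. No solution exists in this case, and (i) and (ii) are proved.

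**Step 4. Proof of (iii).** Let $\rho<c$, and assume (1.1) with $o(1)$. After adjusting $x_j$ and $\gamma_j$, write
$$
u_j=e^{i\gamma_j}(Q_{c_j}+w_j)(\cdot-x_j),\qquad\langle w_j,yQ_{c_j}\rangle=\langle w_j,i\Lambda Q_{c_j}\rangle=0,
$$
where $w=(w_1,w_2)\to0$ in $H^1$. The energy and the two masses equal their limiting values. In particular, $\langle w_j,Q_{c_j}\rangle=-\frac12\|w_j\|_{L^2}^2$.

Expanding $E(u)+\frac12\sum_jc_j^2\|u_j\|_{L^2}^2$, we get
$$
\sum_j\int|w_j'|^2+\big(c_j^2-Q_{c_j}^2-\omega Q_{c_{j'}}^2(\cdot+x_j-x_{j'})\big)|w_j|^2-2Q_{c_j}^2(\Re w_j)^2\le Ce^{-2cd}+Ce^{-cd}\|w\|_{H^1}+o(\|w\|_{H^1}^2).
$$
Since $\rho<c$, the operators $\mathcal L_c$ and $-\partial_y^2+1-\omega Q_c^2$ are coercive. By the coercivity of $L_\pm$ and the usual localization argument ([MN, proof of Proposition 1, step 1]), the left side is bounded below by a positive multiple of $\|w\|_{H^1}^2$ for large $t$. Hence $\|w\|_{H^1}\lesssim e^{-cd}$.

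The decomposition (2.12) therefore satisfies (2.1) and (3.1) with $\eta=e^{-c\sigma}$. By (3.3), $|\dot\sigma|\lesssim e^{-c\sigma}$, so $e^{c\sigma}$ is Lipschitz. Thus Lemma 6 applies on successive intervals of length $\tau$. We take $\delta_0$ small compared with $\alpha>0$ and sum (3.4) over these intervals. Since $b\to0$, we get, for large $t$,
$$
\frac\alpha2\,\Xi(t)\le b(t)\lesssim e^{-c\sigma(t)},\qquad\text{where }\ \Xi(t)=\int_t^\infty e^{-2c\sigma}ds .
$$
So $\Xi^2\lesssim-\dot\Xi$, whence $\Xi\lesssim t^{-1}$. As $e^{c\sigma}$ is Lipschitz, we also have $e^{-c\sigma}\lesssim\Xi$. Therefore $\|w\|_{H^1}\lesssim t^{-1}$, which is (1.1). ∎

## 5. Discussion

For both models, the regime is governed by the sign of one number, the reflection coefficient $r$ in (2.3). For (S), the condition $\omega<\frac12c(c+1)$ entered [MN] as a coercivity condition. By Lemma 3, this value of $\omega$ is also the first pole of $r$, where the interaction changes from attractive to repulsive. It is attractive again on infinitely many intervals, where $\mathcal L_c$ has negative directions. The functional $\mathbf N$ is insensitive to these directions, and it does not require separate conservation of the masses of the two solitons.

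Several questions are not settled here.

- For (S), we do not exclude 2-solitons converging more slowly than $t^{-1}$ when $\rho\ge c$. We do not treat the values $\rho\in\frac1c+\mathbb N$ when $c\geq\frac12$.
- We classify the asymptotic behavior of the solutions, but we do not prove their uniqueness.
- For (NLS), the conjecture of [MN] remains open for $p\geq5$, for the powers $p<\frac73$ at which (1.4)–(1.5) cannot be met, and in higher dimension. The restriction (1.4) comes from the construction of the approximate solution. Beyond it, one would need further correctors, some of which radiate.
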